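\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\ux}{{\underline x}}
\newcommand{\uX}{\underline X}
\newcommand{\wZ}{\widetilde Z}
\newcommand{\br}[1]{\langle #1\rangle}

\begin{document}

\title{\LARGE Uniform asymptotics for the fixation of a\\ doubly beneficial mutant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  Two beneficial alleles $A$ and $B$ of different strength segregate on different backgrounds in a two-locus Wright--Fisher diffusion with selection of order $\alpha$ and recombination rate $\rho$. We determine the probability that the recombinant $AB$ fixes, with a relative error bounded by a negative power of $\alpha$, uniformly in $\rho\in(0,\infty)$ and in the initial frequencies of both alleles. In particular, this settles the critical case left open by Bossert and Pfaffelhuber. For bounded $\rho$, the relative error is $O((\log\alpha)/\alpha)$, and we also obtain the law of the fixation time on the scale $1/\alpha$ of its fluctuations.
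\end{abstract}

{\renewcommand{\thefootnote}{}
\footnotetext{Keywords: competing selective sweeps; Wright--Fisher diffusion; recombination; Feller diffusion}
\footnotetext{AMS Subject Classification: 92D15 (Primary); 60J60, 60J70, 60J80 (Secondary)}}

\section{Introduction}
An isolated mutant with a small advantage $s$ fixes with probability close to $2s$ \citep{Hal}. When beneficial alleles at two linked loci spread at the same time, they hinder each other \citep{HR}. If they arose on different backgrounds, both can fix only after recombination has brought them together.

For a new allele which is weaker than the one already spreading, \cite{Bar} and \cite{OB} approximated the fixation probability by a branching process in a deterministic environment. The opposite case was studied by \cite{YE}, and rigorously by \cite{CEY} in a Moran model. A related model with recurrent mutation is analysed by \cite{Udo}. Closest to the present work are \cite{BP}. They consider the diffusion with selection coefficients $c_1\alpha<c_2\alpha<\alpha$ for $Ab$, $aB$ and $AB$, keep the recombination rate $\rho$ fixed, and let $B$ enter when $A$ has frequency of order $\alpha^{-\psi}$. For $\psi<c_1/c_2$, they compute the limit of the rescaled fixation probability and the leading order of the fixation time. For $\psi>c_1/c_2$, they show that the former limit is zero. The case $\psi=c_1/c_2$ is left open.

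We work with the same diffusion and remove the restrictions on the initial frequencies and on $\rho$. We obtain (i) an asymptotic equivalent of the fixation probability for all recombination rates and all initial frequencies of $Ab$ and $aB$; (ii) a bound on the relative error, valid however small the probability is; (iii) for bounded $\rho$, the law of the fixation time including its fluctuations.

Our formulas replace the early randomness of a sweep by a random initial condition for the deterministic dynamics. For a single allele this idea is well established; see \cite{UH}, \cite{ML} and \cite{BCHK}. For competing sweeps it is proposed in \cite{CEY}. Our proof differs from earlier ones for competing sweeps in that it does not cut the sweep into phases. We write down a function $F$ on the whole state space and show that the generator maps it to a function which is small \emph{compared with $F$ itself}. This is what makes the estimates uniform.

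The results are stated in Section~\ref{S:model}. Section~\ref{S:transform} develops the compound Poisson transform from which $F$ is built, Section~\ref{S:aux} collects auxiliary estimates, and Section~\ref{S:proofs} contains the proofs of the theorems.

\section{Model and main results}\label{S:model}
\subsection{Competing sweeps}
The types $0\equiv ab$, $1\equiv Ab$, $2\equiv aB$ and $3\equiv AB$ have selection coefficients $\alpha c_i$, where $0=c_0<c_1<c_2<c_3=1$. Their frequencies $\uX=(X_0,\dots,X_3)$ solve
\begin{equation}\label{eq:sde}
  dX_i=\Big(\alpha X_i\Big(c_i-\sum_jc_jX_j\Big)\pm\rho(X_1X_2-X_0X_3)\Big)dt+\sum_{j\ne i}\sqrt{X_iX_j}\,dW_{ij},
\end{equation}
with the plus sign for $i=0,3$ and the minus sign for $i=1,2$. The $W_{ij}=-W_{ji}$, $i>j$, are independent Brownian motions. This is the standard two-locus diffusion \citep{EK}, and it is almost surely absorbed in a vertex of the simplex. We are interested in
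\[
  S:=\inf\{t:X_3(t)=1\},\qquad u(\ux):=\PP_\ux(S<\infty)
\]
for initial states without recombinants,
\begin{equation}\label{eq:init}
  \ux=(1-x_1-x_2,\,x_1,\,x_2,\,0),\qquad x_1,x_2>0,\quad x_1+x_2\le1 .
\end{equation}
The pair $(c_1,c_2)$ may vary with $\alpha$ within a fixed compact subset $\mathcal K$ of $\{0<c_1<c_2<1\}$. We abbreviate
\[
  b_i=1-c_i,\qquad \beta=c_2-c_1,\qquad \gamma=c_1/c_2,\qquad \eps=1/\alpha,\qquad r=\rho/\alpha .
\]

\subsection{Main results}
Three ingredients enter the fixation probability. First, for $\eta=(\eta_1,\eta_2)\in[0,\infty)^2$ set $\eta_0=1-\eta_1-\eta_2$ and
\begin{equation}\label{eq:J}
  Z_s=\sum_{i=0}^2\eta_ie^{c_is},\quad
  \wZ_s=\sum_{i=0}^2\frac{\eta_ie^{c_is}}{b_i},\quad
  j_s(\eta)=\frac{\eta_1\eta_2e^{(c_1+c_2)s}}{Z_s\wZ_s},\quad
  J(\eta)=\int_0^\infty j_s(\eta)\,ds .
\end{equation}
Note that $1\le Z_s\le\wZ_s$ for $s\geq 0$, even if $\eta_0<0$.

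Second, let $\xi=(\xi_1,\xi_2)$ have independent components, where $\xi_i$ is the sum of a $\mathrm{Poi}(x_i/\theta_i)$ number of independent exponential variables with mean $\theta_i$, and
\begin{equation}\label{eq:theta}
  \theta_1=\frac1{2\alpha c_1},\qquad \theta_2=\frac1{2\alpha}\Big(\frac{1-x_1}{c_2}+\frac{x_1}{c_2-c_1}\Big).
\end{equation}

Third, for $\{i,i'\}=\{1,2\}$ and $z\in[0,1]$, let $\dot z_s=c_{i'}z_s(1-z_s)$ with $z_0=z$, and consider the equations of \cite{Bar},
\begin{equation}\label{eq:barton}
  \begin{aligned}
    -\dot q&=(c_i-c_{i'}z_s)q-q^2+rz_s(\tilde q-q),\\
    -\dot{\tilde q}&=(1-c_{i'}z_s)\tilde q-\tilde q^2+r(1-z_s)(q-\tilde q).
  \end{aligned}
\end{equation}
They have exactly one solution on $[0,\infty)$ which stays in a compact subset of $(0,\infty)^2$; see Lemma~\ref{l:barton}. For this solution, put $Q_i(z):=q(0)$.

\begin{theorem}[Fixation probability of $AB$]\label{T1}
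  There are $C,\kappa,\alpha_*>0$, depending only on $\mathcal K$, such that the following holds for all $\alpha\ge\alpha_*$ and all $\ux$ as in \eqref{eq:init}.
  \begin{enumerate}
  \item If $0<\rho\le\alpha/\log\alpha$, then
    \[
      \bigg|\frac{u(\ux)}{\E\big[1-e^{-2\rho J(\xi)}\big]}-1\bigg|\le C(1+\rho)\frac{\log\alpha}{\alpha}.
    \]
  \item If $\alpha^{1-\kappa}\le\rho<\infty$, then
    \[
      \bigg|\frac{u(\ux)}{\big(1-e^{-2\alpha x_1Q_1(x_2)}\big)\big(1-e^{-2\alpha x_2Q_2(x_1)}\big)}-1\bigg|\le C\alpha^{-\kappa}.
    \]
  \end{enumerate}
  In particular, for every $\rho>0$ one of the two formulas has relative error $O(\alpha^{-\kappa}\log\alpha)$.
\end{theorem}

For the fixation time, given $\xi$, let $s_1,s_2,\dots$ be the (finitely many) points of a Poisson process on $[0,\infty)$ with intensity $2\rho j_s(\xi)\,ds$. Let $E_0,E_1,\dots$ be independent standard exponential variables, and put
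\[
  W=\frac1{2\alpha}\sum_{n\geq 1}E_ne^{-s_n}\wZ_{s_n}(\xi),\qquad
  S^*=\frac1{b_2}\log\frac{2\alpha b_2\xi_2}{WE_0}\quad\text{on }\{W>0\}.
\]
Thus $\PP(W>0)=\E[1-e^{-2\rho J(\xi)}]$. Finally, for $\eta_1,\eta_2>0$ let
\[
  s_0(\eta)=\max\Big(0,\ \frac1{c_2}\log\frac1{\eta_2},\ \frac1\beta\log\frac{\eta_1}{\eta_2}\Big).
\]

\begin{theorem}[Fixation time of $AB$]\label{T2}
  Fix $\bar\rho<\infty$. Uniformly in $0<\rho\le\bar\rho$, $(c_1,c_2)\in\mathcal K$ and $\ux$ as in \eqref{eq:init},
  \[
    \sup_{t}\big|\PP_\ux(\alpha S\le t\mid S<\infty)-\PP(S^*\le t\mid W>0)\big|\xrightarrow{\alpha\to\infty}0 .
  \]
  Moreover, conditionally on $S<\infty$, the variables $\alpha S-t_\alpha$ are tight as $\alpha\to\infty$, where
  \[
    t_\alpha=s_0(x_1+\eps,x_2+\eps)+\frac{2}{1-c_2}\log\alpha .
  \]
\end{theorem}

We now specialise Theorem~\ref{T1} to the initial states of \cite{BP}. Let
\[
  I(z)=\frac1{c_2}\int_0^\infty\frac{zv^\gamma\,dv}{(1+zv^\gamma+v)(1+zv^\gamma/b_1+v/b_2)} .
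\]
This function satisfies
\begin{equation}\label{eq:Ilim}
  I(\infty)=\frac{b_1b_2}{\beta^2}\log\frac{b_1}{b_2},\qquad
  I'(0)=\frac{\pi b_2(1-b_2^\gamma)}{c_2^2\sin(\pi\gamma)} .
\end{equation}

\begin{corollary}[A new mutant $B$ during the sweep of $A$]\label{C}
  Fix $c_1,c_2$ and $a,\psi>0$. Let $x_1=a\alpha^{-\psi}$ and $x_2=\delta=o(1/\alpha)$, and put $f_\alpha=u(\ux)/(2\alpha\delta)$ and $Y=a(2c_2/E_0)^\gamma$. As $\alpha\to\infty$:
  \begin{enumerate}
  \item If $\rho$ is fixed and $\psi<\gamma$, then $f_\alpha\to c_2(1-e^{-2\rho I(\infty)})$.
  \item If $\rho$ is fixed and $\psi=\gamma$, then $f_\alpha\to c_2\,\E[1-e^{-2\rho I(Y)}]$.
  \item If $\rho$ is fixed and $\psi>\gamma$, then $\alpha^{\psi-\gamma}f_\alpha\to a\rho\,(2c_2)^{1+\gamma}\,\Gamma(1-\gamma)\,I'(0)$.
  \item If $\gamma<\psi<1$ and $\rho=\lambda\alpha^{\psi-\gamma}$ with $\lambda>0$ fixed, then $f_\alpha\to c_2\,\E[1-e^{-2\lambda I'(0)Y}]$.
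  \end{enumerate}
\end{corollary}

\begin{remark}[Comparison with earlier results]
  Since $\delta=o(1/\alpha)$ is arbitrary, the corollary also applies when $\delta\to0$ is taken first. Theorem~1 of \cite{BP} consists of part~1 and of the statement $f_\alpha\to0$ in the situation of part~3. Part~2 is their open case. As $a$ runs from $0$ to $\infty$, its limit passes continuously from $0$ to the limit in part~1. Their Theorem~2 gives the leading order of $S$ for $\psi<\gamma$. Theorem~\ref{T2} shows that for every $\psi>0$, given fixation,
  \[
    \alpha S=\Big(\frac{1-\min(\psi,\gamma)}{c_2-c_1}+\frac2{1-c_2}\Big)\log\alpha+O_{\PP}(1),
  \]
  and it identifies the law of the remainder.

  Part~4 is the diffusion counterpart of Case~1b of \cite{CEY}, who predict this scaling of $\rho$ and outline an argument without proof. The corollary concerns a new allele which is the stronger one. Taking $x_1=o(1/\alpha)$ in Theorem~\ref{T1} instead gives the situation of \cite{Bar}, and Theorem~\ref{T1}.2 justifies his approximation with an error bound.
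\end{remark}

\begin{remark}[What is not covered]
  We do not treat equal selection coefficients $c_1=c_2$, or finite population models. Theorem~\ref{T2}, unlike Theorem~\ref{T1}, requires bounded $\rho$.
\end{remark}

\subsection{Heuristics}
The following considerations explain the formulas and are not used in the proofs. Time is measured in units of $1/\alpha$.

\subsubsection*{...on the fixation probability}
Without noise and without type~3, initial frequencies $\eta$ evolve into $\eta_ie^{c_is}/Z_s$. A small mass $z$ of type~3 added at time $s$ behaves like a branching diffusion in this environment. By the diffusion version of a formula of \cite{Ken}, it survives with probability $1-\exp(-2\alpha zZ_s/\wZ_s)$. Recombination supplies mass at rate $rX_1X_2$, so successful recombinants appear at rate $2\rho j_s(\eta)$. For two resident types, this is the calculation of \cite{HO} and \cite{BP}. The noise in types~1 and~2 matters only while they are rare, and its lasting effect is to replace $x_i$ by $\xi_i$, the martingale limit of a branching diffusion.

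If $\rho$ is large, recombinants are abundant once both alleles are established. It then only matters whether each allele survives its initial phase, during which it moves between two backgrounds. This leads to \eqref{eq:barton}.

\subsubsection*{...on the fixation time}
The successful recombinants together grow as if type~3 had started from the mass $W$. At a late time $t$, the frequency of type~2 is therefore about $\xi_2e^{-b_2t}/W$. Type~2 is then a subcritical branching diffusion, and it is extinct with probability $\exp(-2\alpha b_2\xi_2e^{-b_2t}/W)$. This is the conditional distribution function of $S^*$.

\section{The compound Poisson transform}\label{S:transform}
From now on, $\alpha$ is large, and $c,C$ are positive constants which may change from line to line. They depend only on $\mathcal K$, and on $\bar\rho$ where $\rho\le\bar\rho$ is assumed.

\subsection{Time scale and coordinates}
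We write $\uX(t)$ for the process \eqref{eq:sde} at time $t/\alpha$, and $\zeta=\alpha S$ for its fixation time. With $\bar c=\sum_jc_jx_j$, the generator is
\[
  G=\sum_ix_i(c_i-\bar c)\partial_{x_i}+r(x_1x_2-x_0x_3)(\partial_{x_0}-\partial_{x_1}-\partial_{x_2}+\partial_{x_3})+\frac\eps2\sum_{i,j}x_i(\delta_{ij}-x_j)\partial_{x_i}\partial_{x_j}.
\]
On $\{x_3<1\}$ we put $y_i=x_i/(x_0+x_1+x_2)$, $i=0,\dots,3$, and use $y=(y_1,y_2,y_3)$ as coordinates. Let
\[
  \partial_i=\frac{\partial}{\partial y_i},\quad D_i=y_i\partial_i,\quad D=D_1+D_2+D_3,\quad \hat c=c_1y_1+c_2y_2,\quad \mathcal S=\sum_{i=1}^3(c_i-\hat c)D_i .
\]
A function of $y$ is homogeneous of degree zero in $\ux$, so the terms of $G$ containing $\bar c$ or $x_ix_j\partial_{x_i}\partial_{x_j}$ vanish by Euler's relation. The chain rule then gives
\begin{equation}\label{eq:Gy}
  \begin{aligned}
    G=\mathcal S&+\frac{\eps(1+y_3)}2\Big(\sum_{i=1}^3y_i\partial_i^2+(D_3-D_1-D_2+1)D\Big)\\
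    &+r\,\frac{y_1y_2-y_0y_3}{1+y_3}\,(\partial_3-\partial_1-\partial_2+D).
  \end{aligned}
\end{equation}

\subsection{The transform and its commutation rules}
\begin{definition}[The transform $P$]
  Let $y_1+y_2\le1$ and $c\eps\le\theta_1,\theta_2\le C\eps$. For $i=1,2$, let $N_i\sim\mathrm{Poi}(y_i/\theta_i)$, and let $(\Gamma^i_n)_{n\ge0}$ be the partial sums of a sequence of standard exponential variables, everything independent. Put
  \[
    \xi_i=\theta_i\Gamma^i_{N_i},\qquad \xi_i^+=\theta_i\Gamma^i_{N_i+2},\qquad Pg=\E[g(\xi_1,\xi_2,y_3)]
  \]
  for a function $g(\eta_1,\eta_2,y_3)$. We regard $Pg$ as a function of the independent variables $y$ and $\theta$, and write $\Theta_i=\theta_i\partial/\partial\theta_i$.
\end{definition}

In each variable, $P$ is the semigroup of the critical branching diffusion of \cite{Fel}. When $\partial_i$, $D_i$ or $\mathcal S$ act on $g$, they refer to the variables $(\eta_1,\eta_2,y_3)$. For $i=1,2$, $D_i$ is then the derivative in $\log\eta_i$ and is zero where $\eta_i=0$; continuity of $g$ at $\eta_i=0$ is not required. The letter $\mathcal D$ denotes a finite product of $D_1,D_2,D_3$, and $\mathcal E$ a finite product of $D_1,D_2,D_3,\Theta_1,\Theta_2$. These products may be empty, and constants may depend on them.

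\begin{lemma}[Commutation rules]\label{l:comm}
  Suppose that every $\mathcal Dg$ is bounded by a polynomial in $\eta$. Then, for $i=1,2$,
  \begin{align}
    (D_i+\Theta_i)Pg&=PD_ig,\label{eq:P1}\\
    \Theta_iPg&=\theta_iy_i\partial_i^2Pg,\label{eq:P2}\\
    P(\eta_ig)&=y_iPg+\theta_i(2D_i+\Theta_i)Pg.\label{eq:P3}
  \end{align}
  Also, $P(\eta_ig)$ equals $y_i$ times the expectation of $g$ with $\xi_i^+$ in place of $\xi_i$. If $g$ is $C^2$ in $\eta_i\in[0,\infty)$, then $\Theta_iPg=\theta_iP(\eta_i\partial_i^2g)$.
\end{lemma}

\begin{proof}
  We consider one variable and drop the index. Put $g_n=\E g(\theta\Gamma_n)$ and $\Delta g_n=g_{n+1}-g_n$, so that $Pg=\E g_N$. The gamma density and an integration by parts give
  \begin{equation}\label{eq:gamma}
    (\eta g)_n=n\theta g_{n+1},\qquad \Delta g_n=\theta(g')_{n+1}.
  \end{equation}
  The second identity holds for $n\ge1$, and also for $n=0$ if $g\in C^1[0,\infty)$. In particular, $(\eta g')_n=n\Delta g_n$ for all $n\ge0$. For the Poisson variable,
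  \begin{equation}\label{eq:poi}
    \theta\partial_y\E g_N=\E\Delta g_N,\qquad \theta\,\E[Ng_N]=y\,\E g_{N+1}.
  \end{equation}
  Multiplying $y$ and $\theta$ by a common factor multiplies $\xi$ by that factor, which proves \eqref{eq:P1}. It follows that $\Theta Pg=(y/\theta)\E\Delta^2g_N$, which is \eqref{eq:P2}. Next, $P(\eta g)=y\,\E g_{N+2}=y(1+\theta\partial_y)^2Pg$, which gives \eqref{eq:P3} and the statement on $\xi^+$. Finally, for $g\in C^2[0,\infty)$ we have $(y/\theta)\E\Delta^2g_N=\theta y\,\E(g'')_{N+2}=\theta P(\eta g'')$.
\end{proof}

\subsection{Weighted bounds}
Put $\br\eta=1+\eta_1+\eta_2$. Let $k(\eta)=\min(1,\eta_1\eta_2^{-\gamma})$ if $\eta_1\eta_2>0$, and $k(\eta)=0$ otherwise. With $p_i=\min(1,\alpha y_i)$, $i=1,2,3$, define
\[
  w=p_3+\min(1,\rho k(\eta)),\qquad m=p_3+p_1p_2\min\big(1,\rho k(y_1+\eps,y_2+\eps)\big).
\]
Since $k(y_1+\eps,y_2+\eps)\ge c(y_1+\eps)$, we have
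\begin{equation}\label{eq:mlow}
  m\ge p_3+c\min(1,\rho)\,y_1p_2 .
\end{equation}
We write $g\in\mathcal W$ if $|\mathcal Dg|\le C\br\eta^Cw$ for every $\mathcal D$, and $g\in\omega\mathcal W$ if $g/\omega\in\mathcal W$.

\begin{lemma}[Derivatives of the transform]\label{l:P}
  If $g\in\mathcal W$, then $|\mathcal EPg|\le Cm$ for every $\mathcal E$, and $|P(\eta_ig)-y_iPg|\le C\eps m$ for $i=1,2$.
\end{lemma}

\begin{proof}
  The second claim follows from the first and \eqref{eq:P3}. The class $\mathcal W$ is stable under the $D_i$, and $D_3$ commutes with $P$. By \eqref{eq:P1}, it therefore suffices to bound $y_1^{l_1}y_2^{l_2}\partial_1^{l_1}\partial_2^{l_2}Pg$. In one variable, \eqref{eq:poi} and \eqref{eq:gamma} give
  \[
    y^l\partial^lPg=\E\Big[\frac{N!}{(N-l)!}\Delta^lg_{N-l};\,N\ge l\Big],\qquad
    \Delta^lg_n=\frac{(\eta^lg^{(l)})_n}{n(n+1)\cdots(n+l-1)}\quad(n\ge1).
  \]
  For $N>l$, the integrand thus equals $\frac N{N-l}(\eta^lg^{(l)})_{N-l}$. For $N=l$, it is a fixed linear combination of $g_0,\dots,g_l$. Applying this in both variables, we are left with finitely many terms $C\,\E[\br{\xi'}^Cw(\xi')]$, where $\xi_i'=\theta_i\Gamma^i_{(N_i-l_i')^+}$ and $0\le l_i'\le l_i$.

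  For fixed $a>-1$ we have $\E\Gamma_n^a\le C_an^a$ for $n\geq 1$. Also, $\E[N^a;N\ge1]\le C_a\min(1,z)(1+z)^a$ for $N\sim\mathrm{Poi}(z)$. Hence $\sigma_i=\xi_i'/(y_i+\eps)$ satisfies
  \begin{equation}\label{eq:mom}
    \E[\sigma_i^a;\,\sigma_i>0]\le C_ap_i\qquad(a>-1).
  \end{equation}
  Moreover,
  \begin{equation}\label{eq:kscale}
    \min(1,\rho k(\xi'))\le1_{\{\sigma_1\sigma_2>0\}}(1+\sigma_1\sigma_2^{-\gamma})\min\big(1,\rho k(y_1+\eps,y_2+\eps)\big).
  \end{equation}
  As $\gamma<1$ and $\br{\xi'}\le C(1+\sigma_1)(1+\sigma_2)$, the claim follows by independence.
\end{proof}

\section{Auxiliary results}\label{S:aux}
\subsection{The rate of successful recombinants}
\begin{lemma}[Size and location of $j$]\label{l:j}
  Let $\eta_1,\eta_2>0$, $s\geq 0$ and $M_s=\max(1,\eta_1e^{c_1s},\eta_2e^{c_2s})$. Then
  \[
    \frac{M_s}{\br\eta}\le Z_s\le\wZ_s\le CM_s,\qquad
    j_s\le \br\eta^2k\,e^{-\beta|s-s_0|},\qquad
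    \frac{c\,k}{\br\eta}\le J\le C\br\eta^2k .
  \]
\end{lemma}

\begin{proof}
  The first claim follows from $M_s\le Z_s+\eta_1+\eta_2$ and $Z_s\ge1$. The time $s_0$ is the first at which $M_s=\eta_2e^{c_2s}$. The logarithm of $\eta_1\eta_2e^{(c_1+c_2)s}/M_s^2$ has slope at least $\beta$ before $s_0$ and slope $-\beta$ afterwards. At $s_0$, this ratio equals $\eta_1e^{-\beta s_0}/\eta_2=\min(\eta_1/\eta_2,k)$, which lies in $[k/\br\eta,k]$. The other claims follow.
\end{proof}

\subsection{Some bounds on the diffusion}
Let $x_A=x_1+x_3$ and $x_B=x_2+x_3$ be the allele frequencies, and put
\[
  c_*=\min(c_1,\beta,b_2)\le\tfrac13,\qquad \mu=\frac r{r+c_2},\qquad \chi(x)=1-e^{-4\alpha x}.
\]
We have $x_1x_2-x_0x_3=x_Ax_B-x_3$, and the covariation of $X_A$ and $X_B$ has density $\eps(x_3-x_Ax_B)$. Recombination does not change the allele frequencies, and
\[
  |Gx_A|\le x_A(1-x_A),\qquad \beta x_B(1-x_B)\le Gx_B\le x_B(1-x_B).
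\]
In this subsection, $\ux$ is any point of the simplex.

\begin{lemma}[Loss of an allele]\label{l:loss}
  For all $\rho>0$, we have $1-u(\ux)\le e^{-2\alpha c_*(\mu x_1+x_3)}+e^{-2\alpha c_*x_B}$.
\end{lemma}

\begin{proof}
  Using $r(1-\mu)=c_2\mu$, we find
  \[
    G(\mu x_1+x_3)=c_1\mu x_1(x_0+x_2)+x_3\big((1-c_2\mu)x_0+b_1(1-\mu)x_1+b_2x_2\big).
  \]
  The quadratic variation of $\mu X_1+X_3$ has density $\eps[\mu^2x_1(x_0+x_2)+x_3(x_0+(1-\mu)^2x_1+x_2)]$, so the drift is at least $\alpha c_*$ times this density. The same is true for $X_B$. Hence both exponentials, evaluated along $\uX$, are supermartingales. At each vertex other than $x_3=1$, one of them equals~1.
\end{proof}

\begin{lemma}[Rare alleles and speed of absorption]\label{l:decay}
  \leavevmode
  \begin{enumerate}
  \item For all $\rho>0$, we have $u(\ux)\le C\chi(x_A)\chi(x_B)+C\alpha x_31_{\{x_A,x_B<\eps\}}$.
  \item If $r\le c_2$ and $h=x_3(1-x_3)+rx_1x_2$, then $\E_\ux h(\uX(t))\le\alpha^Ce^{-ct}(x_3+rx_1x_2)$.
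  \end{enumerate}
\end{lemma}

\begin{proof}
  1. Let $c'=e^{-4}/2$. For $x\in\{x_A,x_B\}$ with $x\le\eps$, we have
  \[
    G\chi(x)\le-4\alpha x(1-x)e^{-4\alpha x}\le-c'\chi(x).
  \]
  If $x_A,x_B\le\eps$, it follows in the same way that
  \begin{align*}
    G\big(\chi(x_A)\chi(x_B)\big)&\le-2c'\chi(x_A)\chi(x_B)+16\alpha x_3,\\
    G\chi(x_3)&\le-c'(1+r)\chi(x_3)+4\rho x_Ax_B .
  \end{align*}
  In this region, $16\alpha x_3\le17\chi(x_3)$ and $4\rho x_Ax_B\le5r\eps\chi(x_A)\chi(x_B)$. Let $\tau_A$ and $\tau_B$ be the first times at which $X_A\ge\eps$ and $X_B\ge\eps$, respectively. Put $\tau=\tau_A\vee\tau_B$ and
  \[
    V_t=\chi(X_A(t\wedge\tau_A))\,\chi(X_B(t\wedge\tau_B))+\frac{34}{c'(1+r)}\chi(X_3(t))1_{\{t<\tau_A\wedge\tau_B\}}.
  \]
  The only jump of $V$ is downwards. By the above inequalities, $e^{c'(t\wedge\tau)/2}V_{t\wedge\tau}$ is a supermartingale for large $\alpha$. Since $V_\tau\ge c$ and $V_t\ge cX_1(t)X_2(t)$, we obtain
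  \begin{equation}\label{eq:tau}
    \E_\ux[e^{c'\tau/2};\tau<\infty]\le CV_0,\qquad \E_\ux[X_1(t)X_2(t);t<\tau]\le Ce^{-c't/2}V_0 .
  \end{equation}
  Fixation of type~3 requires $\tau<\infty$, which proves the first claim.

  2. Let $f(z)=(1-e^{-4z})/(L+z)$ with $L=2/c_*$. For $a\in[c_*,1]$, the product rule gives
  \[
    z\big(\tfrac12f''+af'\big)\le-\Big(\frac{4z}{e^{4z}-1}+\frac{c_*z}{2(L+z)}\Big)f\le-cf,\qquad f'+af\ge\frac{c_*}2f .
  \]
  Hence $\phi(x)=(1-x)f(\alpha x)$ satisfies, with $z=\alpha x$,
  \begin{equation}\label{eq:phi}
    x(1-x)\big(\tfrac\eps2\phi''+a\phi'\big)=(1-x)\Big((1-x)z\big(\tfrac12f''+af'\big)-x(f'+af)\Big)\le-c\phi .
  \end{equation}
  Also, $c\eps x(1-x)\le\phi(x)\le\min(1,4\alpha x)$ and $\phi'\le4\alpha$. Applied to $X_B$, this gives $\E_\ux[X_1(t)X_2(t)]\le C\alpha e^{-ct}$ for every $\ux$. The strong Markov property at $\tau$ and \eqref{eq:tau} improve this to
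  \[
    \E_\ux[X_1(t)X_2(t)]\le C\alpha e^{-ct}V_0\le C\alpha^3e^{-ct}(x_1x_2+x_3).
  \]
  For $r\le c_2$, we have $Gx_3=ax_3(1-x_3)+rx_1x_2$ with $a=a(\ux)\in[b_2,1]$. So \eqref{eq:phi} gives $G\phi(x_3)\le-c\phi(x_3)+4\alpha rx_1x_2$, and Gronwall's inequality completes the proof.
\end{proof}

\subsection{Results on Barton's equations}
\begin{lemma}[Stability of \eqref{eq:barton}]\label{l:barton}
  Let $\mathcal R_1=[c_*\mu,2]\times[c_*,2]$ and $\mathcal R_2=[c_*,2]^2$. Consider \eqref{eq:barton} on $[0,T]$ with a given terminal value in $\mathcal R_i$. For all $r>0$ and $z\in[0,1]$:
  \begin{enumerate}
  \item The solution stays in $\mathcal R_i$.
  \item Two such solutions differ at $s=0$ by at most $C\mu^{-C}e^{-cT}$.
  \item The first two derivatives in $z$ of the value at $s=0$ are bounded by $Ce^{CT}$.
  \end{enumerate}
  Moreover, $Q_i$ is well defined, and the solution defining it takes values in $\mathcal R_i$.
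\end{lemma}

\begin{proof}
  Throughout the proof we reverse time, so that the left sides of \eqref{eq:barton} become $\dot q$ and $\dot{\tilde q}$.

  1. The system is cooperative. Its right sides are non-positive at $(2,2)$ and non-negative at the lower corner of $\mathcal R_i$. Indeed, for $i=1$ their values at the lower corner are $c_*\mu(c_1-c_*\mu)$ and at least $c_*(b_2-c_*)$. For $i=2$, both are at least $c_*(\beta-c_*)$.

  2. For two solutions $(q,\tilde q)$ and $(q',\tilde q')$, the functions $d=1-q'/q$ and $\tilde d=1-\tilde q'/\tilde q$ are bounded by $C/\mu$ and satisfy
  \begin{equation}\label{eq:kill}
    \dot d=rz_s\frac{\tilde q}q(\tilde d-d)-q'd,\qquad
    \dot{\tilde d}=r(1-z_s)\frac q{\tilde q}(d-\tilde d)-\tilde q'\tilde d .
  \end{equation}
  These are the Kolmogorov equations of a two-state Markov chain which is killed at rates $q'$ and $\tilde q'\ge c_*$. It suffices to bound its survival probability by $C\mu^{-C}e^{-cT}$. If $i=2$ or $r\ge1$, then $q'\ge c$ and we are done.

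  Let $i=1$ and $r<1$, so that $\mu$ is comparable to $r$. There is an interval of length at least $T/2-C$ on which either $z_s\le c_1/4$ throughout, or $z_s\ge1-\beta/2$ throughout. In the first case $\dot q'\ge\frac{c_1}2q'-q'^2$, and in the second case $\dot q\le-\frac\beta2q+2r$. After a time $C+C\log(1/\mu)$, we therefore have $q'\ge c$ in the first case, and $rz_s\tilde q/q\ge c$ in the second. The jump rate out of the second state is at most $C$. Thus, in each remaining unit of time in this interval, the chain is killed with probability at least $c$.

  3. In the variables $\bar q=(1-z_s)q+z_s\tilde q$ and $\hat q=\tilde q-q$, the system reads $\dot{\bar q}=f_1$ and $\dot{\hat q}=f_2-r\hat q$. Here $f_1,f_2$ are polynomials in the bounded variables $(z_s,\bar q,\hat q)$ and do not involve $r$. So $r$ enters only as a damping term, and Gronwall's inequality for the variational equations gives the claim.

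  By 1.\ and 2., the solutions converge as $T\to\infty$ to a solution on $[0,\infty)$ with values in $\mathcal R_i$. Uniqueness follows from \eqref{eq:kill}, because both killing rates are bounded away from zero for the solutions in question.
\end{proof}

\section{Proof of Theorems~\ref{T1} and~\ref{T2}}\label{S:proofs}
\subsection{An almost harmonic function}
Let $\ell_t(\eta)=2\alpha\sum_{i=0}^2b_ie^{-b_it}\eta_i$. We treat two cases together, the first for the fixation probability and the second for the fixation time:
\begin{enumerate}
\item[(I)] $L_t=0$ and $\omega=\eps+r$, where $\rho>0$ is arbitrary;
\item[(II)] $L_t=2\alpha\ell_t/v$ and $\omega=\eps+e^{-b_2t}$, where $v\ge1$, $t\ge1/b_2$ and $\rho\le\bar\rho$.
\end{enumerate}
Define $R=R_t=\wZ_0+L_t$ and
\[
  H_3=\frac{2\alpha y_3}R,\qquad
  H_{12}=2\rho\int_0^\infty\frac{\eta_1\eta_2e^{(c_1+c_2)s}}{Z_s(\wZ_s+e^sL_t)}\,ds,\qquad
  H=H_3+H_{12},\qquad \Psi=1-e^{-H}.
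\]
Let $\Phi(\ux)$ be $P\Psi$, evaluated at
\begin{equation}\label{eq:thetay}
  \theta_1=\frac\eps{2c_1},\qquad\theta_2=\frac{\eps(\beta+c_1y_1)}{2c_2\beta},
\end{equation}
and let $\Phi=1$ at $x_3=1$. We write $F$ for $\Phi$ in case (I), and $\Phi^v_t$ in case (II). If $x_3=0$, then \eqref{eq:thetay} agrees with \eqref{eq:theta}, and the exponential formula for Poisson processes gives
\begin{equation}\label{eq:laplace}
  F(\ux)=\E[1-e^{-2\rho J(\xi)}],\qquad \Phi_t^v(\ux)=\E[1-e^{-vW/\ell_t(\xi)}].
\end{equation}
The Poisson series defining $\Phi$ is smooth on $\{x_3<1\}$, up to the boundary. Since $1-\Phi\le P(1/H_3)$, the function $\Phi$ is also continuous at $x_3=1$.

\begin{proposition}[$\Phi$ is almost harmonic]\label{P:main}
  On $\{x_3<1\}$, we have $cm\le F\le Cm$ and, in both cases,
  \[
    |(G-\partial_t)\Phi|\le C\omega F .
  \]
\end{proposition}

\begin{proof}
  \emph{Step 1: Bounds on $\Psi$ and $F$.} Each denominator $U\in\{Z_s,\wZ_s+e^sL_t\}$ is affine in $\eta$, with $U(0)\ge1$ and $0\le\partial_1U\le\partial_2U$. In case (II), this uses that $b\mapsto be^{-bt}$ decreases on $[b_2,1]$. Hence
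  \begin{equation}\label{eq:U}
    0\le\eta_1\partial_1U,\ \eta_2\partial_1U,\ \eta_2\partial_2U\le U .
  \end{equation}
  It follows that $|\mathcal DH_3|\le CH_3$, $|\mathcal DH_{12}|\le CH_{12}$ and $|\mathcal D\Psi|\le C\min(1,H)$. Since $H\le2\alpha y_3+2\rho J$, Lemma~\ref{l:j} shows that $\Psi$ and $\Psi/R$ belong to $\mathcal W$. In particular, $F\le Cm$.

  For the lower bound in case (I), we have $R(\xi)\le C$ with probability at least $1/2$, so $F\ge cp_3$. Further, $\PP(\xi_i>0)\ge cp_i$. By \eqref{eq:mom}, both ratios $\xi_i/(y_i+\eps)$ therefore lie in $[c,C]$ with probability at least $cp_1p_2$. Lemma~\ref{l:j} now gives $F\ge cm$.

  \medskip\noindent\emph{Step 2: An exact equation for $\Psi$.} The flow of $\mathcal S$ is $\eta_i(s)=\eta_ie^{c_is}/Z_s$, $i=0,1,2$. It satisfies $Z_sR_{t-s}(\eta(s))=\wZ_s+e^sL_t$, so
  \[
    H_{12}=2\rho\int_0^\infty\frac{\eta_1(s)\eta_2(s)}{R_{t-s}(\eta(s))}\,ds,\qquad\text{whence}\qquad
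    (\mathcal S-\partial_t)H_{12}=-\frac{2\rho\eta_1\eta_2}R .
  \]
  Also $(\mathcal S-\partial_t)R=(1-\hat c)R-1$, which gives $(\mathcal S-\partial_t)H_3=2\alpha y_3/R^2$. As $\partial_3H=2\alpha/R$, we conclude that
  \begin{equation}\label{eq:exact}
    \Big(\mathcal S+\frac\eps2y_3\partial_3^2+r\eta_1\eta_2\partial_3-\partial_t\Big)\Psi=0 .
  \end{equation}

  \medskip\noindent\emph{Step 3: Error terms.} We claim that each of the following is $O(\omega m)$:
  \begin{enumerate}
  \item[(a)] $\eps(1+y_3)\,\mathcal EP\Psi$, for every non-empty product $\mathcal E$;
  \item[(b)] $y_3\Theta_iP\Psi$ and $ry_3\partial_iP\Psi$, for $i=1,2$;
  \item[(c)] $y_1\Theta_1P\Psi$, $y_2\Theta_2P\Psi$ and $y_2\Theta_1P\Psi$;
  \item[(d)] $ry_1y_2P(\partial_3\Psi)-rP(\eta_1\eta_2\partial_3\Psi)$.
  \end{enumerate}
  In both cases, $\eps+r\le C\omega$, and the coefficients of the affine function $\eps(\eps+r)R$ are at most $C\omega$.

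  For (a) and (b), write $y_3e^{-H}=g_1-g_2$ with $g_1=y_3e^{-H_3}$ and $g_2=g_1(1-e^{-H_{12}})$. From $y_3=\eps RH_3/2$ and $\partial_ig_1=\frac\eps2(\partial_iR)H_3^2e^{-H_3}$, we get
  \begin{equation}\label{eq:g1}
    \eps g_1\in\omega\mathcal W,\qquad (\eps+r)\big(|\partial_ig_1|+|\eta_i\partial_i^2g_1|\big)\le C\omega p_3\quad(i=1,2).
  \end{equation}
  The function $e^{-s}\wZ_s=\int_s^\infty e^{-s'}Z_{s'}\,ds'$ is decreasing. Thus $\wZ_s+e^sL_t\ge\wZ_sR/\wZ_0$, and
  \begin{equation}\label{eq:RH}
    RH_{12}\le2\rho\wZ_0J .
  \end{equation}
  So $R\min(1,H_{12})\le C\br\eta^3$ in case (II). In case (I) this bound is trivial. Consequently,
  \begin{equation}\label{eq:g2}
    |\mathcal Dg_2|\le C\eps RH_3e^{-H_3/2}\min(1,H_{12})\le C\eps\br\eta^3p_3 .
  \end{equation}
  For non-empty $\mathcal E$, we have $y_3\mathcal EP\Psi=\mathcal E'P(g_2-g_1)$, where $\mathcal E'$ arises from $\mathcal E$ by replacing $D_3$ with $D_3-1$. So (a) follows from \eqref{eq:g1}, \eqref{eq:g2} and Lemma~\ref{l:P}. Likewise,
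  \[
    y_3\Theta_iP\Psi=\Theta_iPg_2-\theta_iP(\eta_i\partial_i^2g_1)=O(\omega m).
  \]
  By \eqref{eq:poi} and \eqref{eq:g2}, we have $|\partial_iPg_1|\le\sup_\eta|\partial_ig_1|$ and $|\partial_iPg_2|\le Cp_3$. Together with \eqref{eq:g1}, this proves (b).

  For (c), equation \eqref{eq:P2} gives $y_i\Theta_iP\Psi=\theta_i(D_i^2-D_i)P\Psi=O(\eps m)$. The function $\eta_2\Psi$ is smooth in $\eta_1\in[0,\infty)$, so Lemmas~\ref{l:comm} and~\ref{l:P} give
  \[
    y_2\Theta_1P\Psi=\theta_1P(\eta_1\eta_2\partial_1^2\Psi)+O(\eps m).
  \]
  By \eqref{eq:U}, $|\eta_1\eta_2\partial_1^2H|\le CH$ and $|\eta_2\partial_1H|\le CH+\eta_2H_{12}/\eta_1$. Since $Z_s\ge\eta_2e^{c_2s}/\br\eta$, the last term is at most $2\rho\br\eta^2/\beta$. Hence
  \[
    |\eta_1\eta_2\partial_1^2\Psi|\le CHe^{-H}\big(1+H+\rho\br\eta^2\big)\le C(1+\rho)\br\eta^4w .
  \]
  As $P(\br\eta^4w)\le Cm$ by \eqref{eq:mom} and \eqref{eq:kscale}, this proves (c).

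  For (d), write $r\partial_3\Psi=2\rho/R-2\rho\Psi/R$. Two applications of Lemma~\ref{l:P} show that the second summand contributes $O(\rho\eps m)$. By Lemma~\ref{l:comm}, the first contributes $2\rho y_1y_2\,\E[1/R(\xi)-1/R(\xi^+)]$. Since $R\ge1$ and $\partial_1R\le\partial_2R$,
  \[
    0\le\E\Big[\frac1{R(\xi)}-\frac1{R(\xi^+)}\Big]
    \le\E\,\frac{(\xi_1^+-\xi_1)+(\xi_2^+-\xi_2)}{\xi_2^+}
    \le C\,\E\frac1{N_2+1}\le C\min\Big(1,\frac\eps{y_2}\Big).
  \]
  This contribution is thus at most $Cry_1p_2$, which is at most $C(\eps+r)m$ by \eqref{eq:mlow}.

  \medskip\noindent\emph{Step 4: Conclusion.} Because $\theta_2$ depends on $y_1$, applying $\partial_1$ to $\Phi$ means applying $\partial_1+\nu\Theta_2$ to $P\Psi$, where $\nu=c_1/(\beta+c_1y_1)$. Similarly, $y_1\partial_1^2$ becomes $y_1\partial_1^2+2\nu D_1\Theta_2+y_1\nu^2(\Theta_2^2-\Theta_2)$. We insert this into \eqref{eq:Gy} and discard terms which are $O(\omega m)$.

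  By (a), (b) and \eqref{eq:P2}, the second-order part reduces to $\frac\eps{2\theta_1}\Theta_1+\frac\eps{2\theta_2}\Theta_2+\frac\eps2y_3\partial_3^2$. In the recombination part, we write $(1+y_3)^{-1}\partial_3=\partial_3-(1+y_3)^{-1}D_3$. Every term other than $ry_1y_2\partial_3$ is then a bounded multiple of some $r\mathcal E$ or of $ry_3\partial_i$, $i=1,2$. These are covered by Lemma~\ref{l:P} and (b). So, up to $O(\omega m)$, $G\Phi$ equals
  \[
    \Big(\mathcal S+c_1\Theta_1+\Big[(c_1-\hat c)y_1\nu+\frac{c_2\beta}{\beta+c_1y_1}\Big]\Theta_2+\frac\eps2y_3\partial_3^2+ry_1y_2\partial_3\Big)P\Psi .
  \]
  The square bracket equals $c_2-\hat c+c_2y_2(1-y_1\nu)$. By (c), we may therefore replace the coefficient of $\Theta_i$ by $c_i-\hat c$ for $i=1,2$. By \eqref{eq:P1}, the first three terms then become $\sum_{i=1}^3(c_i-\hat c(y))PD_i\Psi$, which is $P\mathcal S\Psi+O(\eps m)$ by Lemma~\ref{l:P}. Together with (d) and \eqref{eq:exact}, this gives $G\Phi=P\partial_t\Psi+O(\omega m)$.
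\end{proof}

Below we apply Dynkin's formula to $\Phi$. This is justified by stopping when $X_3$ reaches $1-1/n$ and letting $n\to\infty$, since $\Phi$ is continuous and constant at the absorbing state $x_3=1$. In particular, case (I) and Gronwall's inequality give
\begin{equation}\label{eq:gron}
  e^{-C(\eps+r)t}F(\ux)\le\E_\ux F(\uX(t))\le e^{C(\eps+r)t}F(\ux).
\end{equation}

\subsection{Proof of Theorem~\ref{T1}}
\emph{Part 1.} Let $h$ be as in Lemma~\ref{l:decay}. We have $|F-x_3|\le C\alpha^3h$. For $x_3\le1/2$ this follows from $F\le Cm$, and for $x_3>1/2$ from $1-F\le P(1/H_3)\le C(1-x_3)$. Moreover, $0\le Gx_3\le h$ and $u(\ux)=\lim_{t\to\infty}\E_\ux X_3(t)$. Hence, by Lemma~\ref{l:decay}.2 and \eqref{eq:mlow},
\[
  |u(\ux)-\E_\ux F(\uX(T))|\le\int_T^\infty\E_\ux h(\uX(t))\,dt+C\alpha^3\,\E_\ux h(\uX(T))\le\alpha^Ce^{-cT}F(\ux).
\]
Choose $T=C'\log\alpha$ with $C'$ so large that the right side is at most $\eps F(\ux)$. Since $(\eps+r)T$ is bounded, \eqref{eq:gron} gives $|u/F-1|\le C(\eps+r)\log\alpha$. By \eqref{eq:laplace}, this is the claim.

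\medskip\noindent\emph{Part 2.} For a given terminal value, let $(q_i,\tilde q_i)(t,z)$ be the value at $s=0$ of the solution of \eqref{eq:barton} on $[0,t]$. Then $(\partial_t-c_{i'}z(1-z)\partial_z)(q_i,\tilde q_i)$ equals the right side of \eqref{eq:barton} with $z$ in place of $z_s$. Put
\begin{gather*}
  a_1=x_1q_1(t,x_B)+x_3\tilde q_1(t,x_B),\qquad a_2=x_2q_2(t,x_A)+x_3\tilde q_2(t,x_A),\\
  \Pi_t=(1-e^{-2\alpha a_1})(1-e^{-2\alpha a_2}).
\end{gather*}
We write $\Pi^+$ if the terminal values are the upper corners of $\mathcal R_1$ and $\mathcal R_2$, and $\Pi^-$ for the lower corners. Errors will be measured by
\[
  n_1=\frac{x_Ax_B}{(x_A+\eps)(x_B+\eps)},\qquad n_2=\frac{x_3}{(x_A+\eps)(x_B+\eps)} .
\]

\emph{Step 1: Comparison with $u$.} On the whole simplex,
\begin{equation}\label{eq:sandwich}
  |u-\Pi_0^+|\le C(\Pi_0^+-\Pi_0^-)+C\eps n_2 .
\end{equation}
To see this, note that $\Pi_0^+=\chi(x_A)\chi(x_B)$. If $\min(x_A,x_B)\le\eps$, then $\Pi_0^-\le\frac23\Pi_0^+$, and Lemma~\ref{l:decay}.1 gives \eqref{eq:sandwich}. Otherwise $1-\Pi_0^+\le2e^{-3}(1-\Pi_0^-)$, while $1-u\le2(1-\Pi_0^-)$ by Lemma~\ref{l:loss}. This gives \eqref{eq:sandwich} again.

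\emph{Step 2: Growth of $n_1$ and $n_2$.} The covariation density of $X_A$ and $X_B$ is at most $\eps\min(x_A,x_3+x_Ax_B)$ in modulus. That of $X_3$ with either of them is at most $\eps x_3$. The product rule therefore gives
\[
  Gn_1\le C(n_1+n_2),\qquad Gn_2\le Cn_2+r(n_1-n_2).
\]
So the larger of $\E_\ux n_1(\uX(t))$ and $\E_\ux n_2(\uX(t))$ grows at rate at most $C$, whatever the value of $r$. If $x_3=0$, both are at most $e^{Ct}n_1(\ux)$.

\emph{Step 3: $\Pi$ is almost harmonic.} Write $\mathrm{Var}$ and $\mathrm{Cov}$ for the variance and covariance of vectors in $\mathbb R^4$ under the weights $\ux$. Then
\[
  (G-\partial_t)e^{-2\alpha a_1}=-2\alpha e^{-2\alpha a_1}\big((G-\partial_t)a_1-\mathrm{Var}(\nabla a_1)\big).
\]
Up to $O(x_A)$, we have $\bar c=c_2x_B$ and $Gx_B=c_2x_B(1-x_B)$. The recombination part of $Ga_1$ is $r(x_1x_B-x_3(1-x_B))(\tilde q_1-q_1)$, and it cancels exactly against the terms of $\partial_ta_1$ containing $r$. By Lemma~\ref{l:barton}.3, both $(G-\partial_t)a_1$ and $\mathrm{Var}(\nabla a_1)$ therefore equal
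\[
  x_1q_1^2+x_3\tilde q_1^2+O\big(e^{Ct}x_A(x_A+\eps)\big).
\]
Since $c_*\mu x_A\le a_1\le2x_A$, it follows that
\[
  |(G-\partial_t)e^{-2\alpha a_1}|\le C\mu^{-2}\eps e^{Ct}\frac{x_A}{x_A+\eps},\qquad 1-e^{-2\alpha a_1}\le\frac{Cx_A}{x_A+\eps}.
\]
The same holds for $a_2$ and $x_B$. The cross term in $G\Pi_t$ is $4\alpha e^{-2\alpha(a_1+a_2)}\mathrm{Cov}(\nabla a_1,\nabla a_2)$, and the covariance is $O(e^{Ct}(x_3+x_Ax_B))$. Altogether,
\begin{equation}\label{eq:Pi}
  |(G-\partial_t)\Pi_t^\pm|\le C\mu^{-2}\eps e^{Ct}(n_1+n_2).
\end{equation}

\emph{Step 4: Conclusion.} Let $\ux$ be as in \eqref{eq:init}, and let $\Pi_\infty$ be the denominator in Theorem~\ref{T1}.2. By Lemma~\ref{l:barton}, $\Pi_\infty\ge c\mu n_1(\ux)$ and $|\Pi_T^\pm(\ux)/\Pi_\infty-1|\le C\mu^{-C}e^{-cT}$. Dynkin's formula, \eqref{eq:Pi} and Step~2 give
\[
  |\E_\ux\Pi_0^\pm(\uX(T))-\Pi_T^\pm(\ux)|\le C\mu^{-2}\eps e^{CT}n_1(\ux).
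\]
Now take expectations in \eqref{eq:sandwich} at time $T$ and use $u(\ux)=\E_\ux u(\uX(T))$. This yields
\[
  |u(\ux)/\Pi_\infty-1|\le C\mu^{-C}\big(\eps e^{CT}+e^{-cT}\big).
\]
If $T$ is a small multiple of $\log\alpha$, the right side is at most $C\mu^{-C}\alpha^{-c}$. For $\rho\ge\alpha^{1-\kappa}$ we have $\mu\ge\alpha^{-\kappa}/2$, so the claim follows for small $\kappa$. \qed

\subsection{Proof of Corollary~\ref{C}}
Replacing $\eta_0$ by $1$ in \eqref{eq:J} changes the denominators by factors $1+O(\eta_1+\eta_2)$. Extending the integral to $s<0$ then adds $O(\eta_1\eta_2)$, which is $o(J)$ as $\eta\to0$ by Lemma~\ref{l:j}. The substitution $v=\eta_2e^{c_2s}$ thus shows that
\begin{equation}\label{eq:JI}
  J(\eta)\sim I(\eta_1\eta_2^{-\gamma})\qquad\text{as }\eta\to0 .
\end{equation}
By dominated convergence, after substituting $t=v^{1-\gamma}/z$ in the first case,
\[
  I(\infty)=\frac{b_1b_2}\beta\int_0^\infty\frac{dt}{(1+t)(b_2+b_1t)},\qquad
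  I'(0)=\frac{b_2}{c_2}\int_0^\infty\frac{v^\gamma\,dv}{(1+v)(b_2+v)} .
\]
These standard integrals give \eqref{eq:Ilim}.

In all four cases, $u\sim F$ by Theorem~\ref{T1}.1. The mean of $N_2$ is $\delta/\theta_2\sim2\alpha c_2\delta$, which tends to zero. By \eqref{eq:kscale}, the event $\{N_2\ge2\}$ contributes $O(\alpha\delta m)=o(F)$ to $F$. Hence
\[
  f_\alpha\sim c_2\,\E\big[1-e^{-2\rho J(\xi_1,\theta_2E_0)}\big].
\]
If $\psi<1$, then $\xi_1/x_1\to1$ and $\alpha^{\psi-\gamma}\xi_1(\theta_2E_0)^{-\gamma}\to Y$ in probability. Parts 1, 2 and 4 follow from \eqref{eq:JI} and bounded convergence. For part~3, Lemma~\ref{l:comm} turns the expectation into
\[
  x_1\theta_2^{-\gamma}\,\E\bigg[E_0^{-\gamma}\,\frac{1-e^{-2\rho J(\xi_1^+,\theta_2E_0)}}{\xi_1^+(\theta_2E_0)^{-\gamma}}\bigg].
\]
The denominator tends to zero in probability, so the fraction tends to $2\rho I'(0)$. By Lemma~\ref{l:j}, the fraction is at most $C\rho(1+\xi_1^++E_0)^2$, which gives uniform integrability. Since $\E E_0^{-\gamma}=\Gamma(1-\gamma)$, part~3 follows. \qed

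\subsection{Proof of Theorem~\ref{T2}}
Fix $s\ge1/b_2$ and $v\in\mathbb N$. Terms $o(1)$ refer to $\alpha\to\infty$ with $s$ and $v$ fixed, and are uniform in all other parameters. Put $\Lambda=y_3/\ell_s(y_1,y_2)$, with $\Lambda=\infty$ at $x_3=1$. Steps~1 and~2 hold on the whole simplex.

\medskip\noindent\emph{Step 1: The end of the sweep.} We show that
\begin{equation}\label{eq:end}
  |\PP_\ux(\zeta\le s)-e^{-1/\Lambda}|\le(Ce^{-b_2s}+o(1))F(\ux).
\end{equation}
Let $\lambda_i(t)=b_i/(e^{b_it}-1)$, which solves $\dot\lambda_i=-b_i\lambda_i-\lambda_i^2$, and let $f_t=\exp(-2\alpha\sum_{i\le2}\lambda_i(t)x_i)$. Then
\[
  (G-\partial_t)f_t=-2\alpha f_t\Big(\sum_{i\le2}\lambda_i(Gx_i+b_ix_i)+\Big(\sum_{i\le2}\lambda_ix_i\Big)^2\Big).
\]
Here $Gx_i+b_ix_i=O((1-x_3)^2+r(1-x_3))$, and all $\lambda_i(t)$ are comparable to $1/t$ on $(0,s+1]$. So the right side is at most $C_s\eps$ in modulus on this interval. Dynkin's formula gives $|\E_\ux f_{t}(\uX(s))-f_{s+t}(\ux)|\le C_s\eps$ for $0<t\le1$. Letting $t\to0$, we obtain $\PP_\ux(\zeta\le s)=f_s(\ux)+o(1)$.

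If $1-x_3\ge\sqrt\eps$, both $f_s$ and $e^{-1/\Lambda}$ are $o(1)$. Otherwise, the ratio of their exponents is $1+O(e^{-b_2s}+\sqrt\eps)$. This proves \eqref{eq:end} for $x_3\ge\eps$, where $F\ge c$.

For $x_3<\eps$, we use $G(x_3+rx_1x_2)\le C(x_3+rx_1x_2)$ and \eqref{eq:mlow}. They give
\[
  \PP_\ux(\zeta\le s)\le\E_\ux X_3(s)\le C_s(x_3+rx_1x_2)\le C_s\eps F .
\]
Also $e^{-1/\Lambda}\le\Lambda\le C_s\eps F$, so \eqref{eq:end} holds in this case as well.

\medskip\noindent\emph{Step 2: The terminal value of $\Phi$.} We show that
\begin{equation}\label{eq:term}
  |\Phi_s^v-(1-e^{-v\Lambda})|=o(1)F .
\end{equation}
Since $\ell_s\ge2\alpha e^{-s}$, the bound \eqref{eq:RH} gives $PH_{12}\le C_{s,v}\eps^2m$. Next,
\[
  H_3(\xi)=\frac{vy_3}{\ell_s(\xi)+\eps v\wZ_0(\xi)/2}.
\]
Both $H_3$ and $v\Lambda$ are at most $C_{s,v}y_3$. As $\xi_i$ has mean $y_i$ and variance $2\theta_iy_i$, we have $\E|\log(H_3/(v\Lambda))|\le C_{s,v}\sqrt\eps$ for $y_3>0$. Now \eqref{eq:term} follows from $|e^{-a}-e^{-b}|\le\min(1,a\vee b)\,|\log(a/b)|$.

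\medskip\noindent\emph{Step 3: The distribution function.} Let $\ux$ be as in \eqref{eq:init} and $\log\alpha\le t\le(\log\alpha)^2$. By \eqref{eq:gron}, $\E_\ux F(\uX(t'))\le2F(\ux)$ for $t'\le t$. We apply Dynkin's formula to $\Phi^v_{t-t'}(\uX(t'))$ for $0\le t'\le t-s$. Proposition~\ref{P:main}, \eqref{eq:term} and \eqref{eq:laplace} give
\begin{equation}\label{eq:lap2}
  \big|\E_\ux\big[1-e^{-v\Lambda(\uX(t-s))}\big]-\E\big[1-e^{-vW/\ell_t(\xi)}\big]\big|\le(Ce^{-b_2s}+o(1))F(\ux).
\end{equation}
The function $e^{-1/z}/(1-e^{-z})$ is continuous on $[0,\infty]$, so it is a uniform limit of polynomials in $e^{-z}$. Given $\tau>0$, there is thus a finite linear combination $g$ of the functions $1-e^{-vz}$, $v\in\mathbb N$, with $|e^{-1/z}-g(z)|\le\tau(1-e^{-z})$. Its coefficients do not depend on $s$. The Markov property at time $t-s$, \eqref{eq:end} and \eqref{eq:lap2} now yield
\[
  \big|\PP_\ux(\zeta\le t)-\E[e^{-\ell_t(\xi)/W};W>0]\big|\le\big(C\tau+C_\tau e^{-b_2s}+o(1)\big)F(\ux).
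\]
Let $\alpha\to\infty$, then $s\to\infty$, and then $\tau\to0$. Since $u\sim F=\PP(W>0)$, we obtain, uniformly in $\log\alpha\le t\le(\log\alpha)^2$,
\begin{equation}\label{eq:cdf}
  \PP_\ux(\zeta\le t\mid\zeta<\infty)=\E[e^{-\ell_t(\xi)/W}\mid W>0]+o(1).
\end{equation}

\medskip\noindent\emph{Step 4: Tightness and conclusion.} We condition on $W>0$. The law of $\xi$ then has density at most $C\br\xi^2w(\xi)/m$ with respect to its unconditioned law. By \eqref{eq:mom} and \eqref{eq:kscale}, the variables $\log(\xi_i/(x_i+\eps))$ are tight. Hence $\br\xi$ and $s_0(\xi)-s_0(x_1+\eps,x_2+\eps)$ are tight.

By Lemma~\ref{l:j} and $\rho\le\bar\rho$, the number of points $s_n$ is tight, and so are their distances from $s_0=s_0(\xi)$. Since $M_{s_0}=\xi_2e^{c_2s_0}$, it follows that $\log(\alpha We^{b_2s_0}/\xi_2)$ is tight. Therefore $S^*-t_\alpha$ is tight.

Now let $|t-t_\alpha|\le\log\alpha$, so that \eqref{eq:cdf} applies. Then $t-s_0\to\infty$ in probability. Together with $\xi_2e^{c_2s_0}\ge\max(1,\xi_1e^{c_1s_0})$, this implies that $\ell_t(\xi)/(2\alpha b_2\xi_2e^{-b_2t})\to1$ in probability. The right side of \eqref{eq:cdf} is thus $\PP(S^*\le t\mid W>0)+o(1)$, uniformly in these $t$. At $t=t_\alpha-\log\alpha$ and $t=t_\alpha+\log\alpha$, this probability tends to $0$ and $1$, respectively. By monotonicity, the approximation extends to all $t$. This proves the first assertion of the theorem, and the second follows from the tightness of $S^*-t_\alpha$. \qed

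\end{document}
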